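\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\tn}[1]{[\![ #1 ]\!]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Convergence of off-policy Q-learning with an
over-parametrized neural network for every discount factor}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract}\\
The optimal action-value function of a discounted Markov decision process with
continuous states is estimated from off-policy data. The estimate is a neural
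network with one hidden layer, all of whose weights are trained by the
unmodified Q-learning update, with no target network, projection or penalty.
Earlier convergence proofs for neural Q-learning impose a stability condition
which, for expressive networks, forces the discount factor to be small. It is
shown that a suitable random initialization makes this condition unnecessary.
For every discount factor and every process with bounded transition densities,
ReLU and logistic networks of polynomial width are consistent along a single
mixing trajectory which covers all states and actions. If rewards and transition
densities have smoothness $p$, the states have dimension $d$ and the observed
transitions are independent, then the last iterate of the logistic network has
expected squared $L_2$ error of order $n^{-2p/(2p+d)+\epsilon}$ for every
$\epsilon>0$. The exponent $2p/(2p+d)$ is optimal.

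\vspace*{0.2cm}
\noindent\textit{AMS classification:} Primary 62L20; secondary 62G20, 90C40.

\vspace*{0.2cm}
\noindent\textit{Key words and phrases:} deadly triad, neural networks,
over-parametrization, Q-learning, rate of convergence.

\section{Introduction}
\label{se1}

\subsection{Reinforcement learning with neural networks}

Q-learning is one of the basic algorithms of reinforcement learning. If one value
is stored for each state and action, it converges for every discount factor and
under every behaviour which keeps visiting all states and actions (Watkins and
Dayan (1992), Tsitsiklis (1994)). In applications the table is replaced by a
neural network (cf., e.g., Mnih et al.\ (2015)), and this guarantee is lost. The
update is not the gradient of a risk, and it can diverge even for linear models
(Baird (1995), Tsitsiklis and Van Roy (1997)). Sutton and Barto (2018, Chapter 11)
call the combination of function approximation, bootstrapping and off-policy data
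the deadly triad.

Most positive results either change the algorithm or assume an inequality which
makes the Bellman operator an $L_2$ contraction on the model. This leaves the
following problem. Is there a randomly initialized neural network for which the
unchanged algorithm converges to the optimal action-value function on a
continuous state space, for all discount factors and all sufficiently exploring
behaviour policies? If so, can it be statistically optimal? We answer both
questions affirmatively for processes with bounded transition densities.

\subsection{Markov decision processes}

As is customary in the theory of neural Q-learning, the inputs have unit length.
Let $\Sd$ be the unit sphere in $\R^{d+1}$ with normalized surface measure $dx$.
The state space $\X \subseteq \Sd$ is a Borel set of positive measure. A bounded
state space in $\R^d$ is brought into this form by the smooth embedding
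$x \mapsto (x,1)/|(x,1)|$. The set $\A$ of actions is finite, and
$\Z=\X\times\A$ carries the product $dz$ of $dx$ and the counting measure.

Taking action $a$ in state $x$ produces a reward in $[-1,1]$ with mean $r(z)$,
where $z=(x,a)$, and a new state with density $\nu(\cdot|z)$ on $\X$. For a
discount factor $\gamma\in[0,1)$ the optimal action-value function $Q^*$ is the
unique bounded solution of
\begin{equation}
\label{bellman}
Q^*(z)=r(z)+\gamma\int_\X \max_{a\in\A}Q^*(y,a)\,\nu(y|z)\,dy .
\end{equation}
It satisfies $|Q^*|\le\beta:=1/(1-\gamma)$.

We observe transitions $(Z_t,Y_t,X_t')$, $t=0,1,\dots$, where $Z_t=(X_t,A_t)$.
Given $Z_t$ and all earlier transitions, $Y_t\in[-1,1]$ has mean $r(Z_t)$ and
$X_t'$ has density $\nu(\cdot|Z_t)$. The aim is to estimate $Q^*$ in $L_2(\Z)$
from the first $n$ transitions. We make three assumptions.
\begin{description}
\item[(A1)] $\nu(y|z)\le c_1$ for all $y\in\X$ and $z\in\Z$.
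\item[(A2)] All $Z_t$ have the same density $\mu$, and $0<c_2\le\mu\le c_3$ on $\Z$.
\item[(A3)] For every $\vartheta>0$ there is $\ell\in\N$ such that, for all $t$,
the conditional distribution of $Z_{t+\ell}$ given the transitions with index less
than $t$ has a density which differs from $\mu$ by at most $\vartheta$ on $\Z$.
\end{description}
Condition (A3) is trivial for independent transitions. It also holds for a single
stationary trajectory $X_{t+1}=X_t'$ of a fixed behaviour policy, provided the
chain is uniformly ergodic. Indeed, by (A1) one further step turns a bound in
total variation into a uniform bound on densities. Condition (A2) is the
continuous form of the requirement that every action is tried in every state. No
relation between $\mu$ and $\gamma$ is assumed.

Consistency will need nothing else. For rates of convergence we measure smoothness
in the Sobolev scale.

\begin{definition}
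Let $p,C>0$. A function on $\X$ is \textbf{$(p,C)$-Sobolev} if it is the
restriction of a function $f$ on $\Sd$ with
\[
\sum_{l=0}^\infty (1+l)^{2p}\int_{\Sd} f_l(x)^2\,dx\le C^2,
\]
where $f_l$ is the projection of $f$ onto the spherical harmonics of degree $l$.
A function on $\Z$ is $(p,C)$-Sobolev if this holds for each fixed action.
\end{definition}
A function with H\"older smoothness $p$ on $\Sd$ has this property for every
exponent below $p$.

\subsection{Main results}

We carry over to Q-learning the method by which Kohler and Krzy\.zak (2022)
analyzed over-parametrized regression estimates. That method rests on three
observations. Among very many neurons with large random inner weights there are
localized ones at every position, which gives \textit{approximation}. If the outer
weights start at zero, the inner weights hardly move, so that
\textit{optimization} can be studied by comparing the outer weights with one good
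vector of outer weights. Finally, bounds on the weights give bounds on
derivatives, so the network is locally close to a polynomial, and this controls
\textit{generalization} whatever the number of neurons.

The second step uses that an empirical risk decreases, and Q-learning has no such
risk. Our main new idea is to let the comparison vector move. We drive it by an
auxiliary tabular recursion on the continuum $\Z$. The error of the network then
splits into a tabular part, which is stable in the supremum norm, and a remainder,
which is stable in $L_2$. The tabular part feeds into the remainder only through
the error made by smoothing it with the neurons. Since the transition operator is
compact, this error is small as soon as the inner weights are large.

Theorem \ref{th1} is the resulting error bound. It holds for all sample sizes once
the scale of the inner weights exceeds a constant which depends on the process.
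Theorem \ref{th2} deduces consistency under (A1)--(A3) alone, and a rate of
convergence if $Q^*$ is smooth. Theorem \ref{th3} shows that for smooth processes
and independent transitions, geometrically decreasing step sizes give a rate
arbitrarily close to the minimax rate
\[
n^{-\frac{2p}{2p+d}}
\]
for every $p>0$.

\subsection{Discussion of related results}

The closest results are those of Cai et al.\ (2019) for one hidden layer and of Xu
and Gu (2020) for deep networks. Both study over-parametrized ReLU networks, add a
projection to the update, and assume a version of the condition of Melo, Meyn and
Ribeiro (2008). In the form used for linear models by Chen et al.\ (2022), this
condition requires
\begin{equation}
\label{melo}
\gamma^2\cdot\EXP\Big\{\max_{a\in\A}f(X_0,a)^2\Big\}<\EXP\big\{f(X_0,A_0)^2\big\}
\end{equation}
for all nonzero $f$ in the linear or linearized model. If the model can approximate
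the indicator function of the least frequent action, (\ref{melo}) implies
$\gamma^2\le1/|\A|$. With two actions it therefore excludes every $\gamma>0.71$,
whatever the behaviour policy. Sirignano and Spiliopoulos (2022) treat the
infinite-width limit on finite state spaces, and their convergence result for the
infinite horizon also needs a small discount factor. We use neither (\ref{melo})
nor a projection. In exchange we assume (A1) and (A2) and initialize the hidden
layer differently.

Other work obtains stability by changing the algorithm. Fan et al.\ (2020) solve a
least squares problem over deep networks exactly in each iteration. Target networks
are analyzed by Zhang, Yao and Whiteson (2021), Chen, Clarke and Maguluri (2023)
and Che et al.\ (2024), and layer normalization with a penalty by Gallici et al.\
(2025). Gordon (1995), Szepesv\'ari and Smart (2004) and Shah and Xie (2018) use
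averaging, interpolation or nearest neighbour schemes which are nonexpansive in the
supremum norm by construction. For unmodified linear Q-learning with special
adaptive behaviour policies, Meyn (2024) and Liu, Xie and Zhang (2025) prove
boundedness of the iterates, but not convergence to $Q^*$. To our knowledge, no
earlier result gives consistency or a minimax rate for the unmodified neural
algorithm at all discount factors.

The idea that local features help is not new. Achiam, Knight and Abbeel (2019)
relate divergence on finite spaces to the off-diagonal entries of the tangent
kernel. Ghiassian et al.\ (2018) lift the inputs to a sphere in order to localize
ReLU neurons, and study the effect empirically. Our initialization uses the same
geometry. Locality at a fixed scale does not by itself give stability, see Remark 2.

In regression, the method of Kohler and Krzy\.zak (2022) was freed from the penalty
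by Drews and Kohler (2023), extended to higher smoothness by Kohler (2025), and
applied to dependent data by Kohler, Krzy\.zak and Molinero R\"omer (2026). We also
borrow three standard devices. Conditioning on a delayed iterate is used as in
Bhandari, Russo and Singal (2018). The benefit of geometric step sizes for the last
iterate was shown for least squares by Ge et al.\ (2019). The passage from strong
convergence to norm convergence by means of a compact operator is classical for
integral equations (cf.\ Anselone (1971)).

\subsection{Notation}

The Euclidean norm is $|\cdot|$ and the supremum norm is $\|\cdot\|_\infty$. We
write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product
in $L_2(\Z)$, $L_2(\X)$ and $H=L_2(\Sd\times\A)$, and $\|\cdot\|$ also for operator
norms. The adjoint of an operator $S$ is $S^*$. Truncation to $[-b,b]$ is denoted
by $T_b$. The letter $c$ stands for positive constants which may change from line
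to line. They may depend on $d$, $|\A|$, $\gamma$ and the constants in the
assumptions, but never on $n$, on time indices, or on the parameters $K$, $R$ and
$\eta_t$ of the estimate.

\subsection{Outline}

Section \ref{se2} describes the network and its training. The three theorems are
stated in Section \ref{se3} and proved in Section \ref{se4}.

\section{Definition of the estimate}
\label{se2}

Let $\sigma$ be either the logistic squasher $\sigma(s)=1/(1+e^{-s})$ or the ReLU
$\sigma(s)=\max\{s,0\}$, with the convention $\sigma'(0)=0$ in the second case. The
network has $K$ hidden neurons and one output for each action:
\[
Q_\bw(x,a)=\sum_{k=1}^K w_{a,k}\cdot\sigma(v_k^Tx+b_k).
\]
The vector $\bw$ consists of all $w_{a,k}\in\R$, $v_k\in\R^{d+1}$ and $b_k\in\R$.

Let $R\ge1$, and let $U_1,\dots,U_K$ be uniformly distributed on $\Sd$,
independent of each other and of the data. The initial vector $\bw^{(0)}$ is given by
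\[
w_{a,k}=0,\qquad v_k=R^2\cdot U_k,\qquad b_k=1-R^2 .
\]
Neuron $k$ thus starts as $\sigma(1-R^2|x-U_k|^2/2)$, a bump whose radius is of
order $1/R$. Its mean activation
\[
\kappa_R=\int_{\Sd}\sigma\big(1-R^2(1-v^Tx)\big)\,dv
\]
does not depend on $x\in\Sd$.

Write $Q_t=Q_{\bw^{(t)}}$. For $t=0,\dots,n-1$ all weights are updated by the
Q-learning rule
\begin{equation}
\label{update}
\hat\delta_t=Y_t+\gamma\max_{a\in\A}Q_t(X_t',a)-Q_t(Z_t),\qquad
\bw^{(t+1)}=\bw^{(t)}+\lambda_t\,\hat\delta_t\,\nabla_\bw Q_{\bw^{(t)}}(Z_t).
\end{equation}
It is convenient to write the step size as
\[
\lambda_t=\frac{\eta_t}{K\cdot\kappa_R^2}
\]
with deterministic $\eta_t>0$. The estimate after $t$ steps is $T_\beta Q_t$. The
truncation is applied only to the output and plays no part in (\ref{update}).

\section{Main results}
\label{se3}

\subsection{A general theorem}

The infinitely wide network with the initial inner weights and with outer weights
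$\theta\in H$ is
\begin{equation}
\label{defS}
(S\theta)(x,a)=\int_{\Sd}\theta(v,a)\,\psi(x,v)\,dv,\qquad
\psi(x,v)=\frac{\sigma(1-R^2(1-v^Tx))}{\kappa_R}.
\end{equation}
We regard $S$, which depends on $R$, as an operator from $H$ to $L_2(\Z)$. The
following theorem compares the Q-learning iterates with the best such network.

\begin{theorem}
\label{th1}
Let $\gamma\in[0,1)$ and assume (A1)--(A3). There are constants $R_0\ge1$,
$c_4\in(0,1]$ and $c_5>0$, depending on the process and on the distribution of the
data, with the following property. Let $n\in\N$,
\[
R\ge R_0,\qquad K\ge n^{13},\qquad \frac1n\le\eta\le\frac{c_4}{R^d},
\]
and define the estimate as in Section \ref{se2} with $\eta_t=\eta$ for all $t$. Then
\[
\frac1n\sum_{t=0}^{n-1}\EXP\|T_\beta Q_t-Q^*\|^2
\le c_5\cdot\left(\inf_{\theta\in H}\Big\{\|S\theta-Q^*\|^2+
\frac{\|\theta\|^2}{\eta\, n}\Big\}+\eta\, R^d\right).
\]
\end{theorem}

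\noindent
\textbf{Remark 1.} The three terms are the approximation error, the cost of
starting at zero, and the effect of the noise. By convexity the bound also holds
for the average of the estimates $T_\beta Q_t$. The threshold $R_0$ does not grow
with $n$. If $Q^*=S\theta$ for some fixed $R\ge R_0$, then $\eta=n^{-1/2}$ gives the
rate $n^{-1/2}$.

\medskip
\noindent
\textbf{Remark 2.} No fixed $R$ makes the infinite-width recursion stable for all
processes. Let $\sigma$ be logistic, $\X=\Sd$ and $|\A|=1$, let the transitions be
independent, and let $\nu(y|z)=\nu(y)$. With $Lf=SS^*(\mu f)$, one step of the
recursion (\ref{kernel}) below with $\zeta_t=0$ maps the mean error $e$ to
$e+\eta L(\gamma\int e\nu-e)$. For $s>0$ let $f_s=(s+L)^{-1}L1$. This is the ridge
regression fit of the constant $1$ for the kernel $\int\psi(x,v)\psi(y,v)\,dv$,
which is a smooth even function $k$ of the angle between $x$ and $y$ with
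$k''(0)<0$. The kernel interpolant of $1$ at two points at a small angle $\alpha$
takes the value $2k(\alpha/2)/(k(0)+k(\alpha))>1$ at their midpoint. Choose $s$
small, and then choose $\mu$ satisfying (A2) weakly close to the uniform
distribution on the two points. By continuity, $f_s>1$ on a small cap. Let $\nu$ be
uniform on this cap and $\gamma=1/\int f_s\nu<1$. Since $L(1-f_s)=sf_s$, the above
map has the eigenvalue $1+\eta s>1$.

\subsection{Consistency and rate of convergence along a single trajectory}

If $R$ grows with $n$, the unknown threshold $R_0$ is eventually passed. One choice
of the parameters then works for all processes.

\begin{theorem}
\label{th2}
Let $\gamma\in[0,1)$ and assume (A1)--(A3). Define the estimate as in Section
\ref{se2} with $K\ge n^{13}$, $R=R_n$ and $\eta_t=(n\cdot R_n^d)^{-1/2}$, and set
$\bar Q_n=\frac1n\sum_{t=0}^{n-1}T_\beta Q_t$.

\noindent
\textbf{a)} If $R_n\to\infty$ and $R_n^d/n\to0$, then
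\[
\EXP\|\bar Q_n-Q^*\|^2\to0\qquad(n\to\infty).
\]
\textbf{b)} If $Q^*$ is $(p,C)$-Sobolev and $R_n=n^{1/(4p+d)}$, then
\[
\EXP\|\bar Q_n-Q^*\|^2\le c_6\cdot n^{-\frac{2p}{4p+d}}.
\]
\end{theorem}

\noindent
\textbf{Remark 3.} A small $L_2$ error yields a good policy. If $\pi$ is greedy for
a function $Q$, then
$\max_aQ^*(x,a)-Q^*(x,\pi(x))\le2\max_a|Q(x,a)-Q^*(x,a)|$. The loss of $\pi$ in
expected return is the expected discounted sum of the left-hand side along the
trajectory of $\pi$. For an initial density bounded by $c_1$ this loss is, by (A1),
at most $2\sqrt{c_1}\,\|Q-Q^*\|/(1-\gamma)$. Hence the greedy policies for $\bar Q_n$
are asymptotically optimal.

\subsection{Rate of convergence for smooth decision processes}

With a constant step size, forgetting the initial value competes with averaging the
noise. Decreasing step sizes resolve this conflict. We need a mild regularity of
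the state space: for some $c_7>0$,
\begin{equation}
\label{thick}
\int_{\{y\in\X\,:\,|y-x|\le\varrho\}}dy\ \ge\ c_7\cdot\varrho^d
\qquad(x\in\X,\ 0<\varrho\le1).
\end{equation}
This holds for the whole sphere and for an embedded cube.

\begin{theorem}
\label{th3}
Let $\gamma\in[0,1)$ and $p,C>0$. Let the transitions be independent and
identically distributed, and assume (A1), (A2) and (\ref{thick}). Assume that $r$
and all functions $\nu(y|\cdot)$, $y\in\X$, are $(p,C)$-Sobolev, with extensions
depending measurably on $y$. Let $\sigma$ be the logistic squasher, $n\ge3$,
$K\ge n^{13}$ and
\[
R=n^{\frac1{2p+d}},\qquad \eta_0=\frac1{R^d(\log n)^2},\qquad
\eta_n=\frac{(\log n)^2}{n},\qquad \eta_t=\eta_0^{1-t/n}\cdot\eta_n^{t/n}.
\]
Then for every $\epsilon>0$ there is a constant $c_8$, not depending on $n$ or $K$,
such that
\[
\EXP\|T_\beta Q_n-Q^*\|^2\le c_8\cdot n^{-\frac{2p}{2p+d}+\epsilon}.
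\]
\end{theorem}

\noindent
\textbf{Remark 4.} The exponent cannot be improved by any estimate. Take $\X=\Sd$,
one action, $\mu=\nu=1$ and rewards in $\{-1,1\}$ which are independent of the next
state. Then $r=Q^*-\gamma\int Q^*$, so an estimate of $Q^*$ yields an estimate of
the regression function $r$ with at most twice the $L_2$ distance. The lower bound
of Stone (1982) therefore applies. The constant $c_8$ is uniform over this family,
because it depends on the rewards only through $p$ and $C$. Note also that no
smoothness of $\mu$ is required.

\medskip
\noindent
\textbf{Remark 5.} Assumption (A1) excludes deterministic dynamics. Behaviour
policies which depend on the current weights, such as $\epsilon$-greedy exploration,
are not covered either. We do not know whether the rate of Theorem \ref{th3} holds
along a single trajectory. The exponent $13$ in the width has not been optimized.

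\section{Proofs}
\label{se4}

\subsection{Auxiliary results for the proof of Theorem \ref{th1}}

For $z=(x,a)$ define $\varphi_z\in H$ by
$\varphi_z(v,a')=\psi(x,v)\cdot1_{\{a'=a\}}$. Then
\[
(S\theta)(z)=\langle\theta,\varphi_z\rangle\qquad\mbox{and}\qquad
S^*f=\int_\Z f(z)\,\varphi_z\,dz .
\]
Put $N=1/\kappa_R$. We begin with the approximation properties of the initial neurons.

\begin{lemma}
\label{le1}
\textbf{a)} We have $1\le N\le cR^d$, $\|\varphi_z\|^2\le N$ and $\|S\|\le1$.

\noindent
\textbf{b)} For each $f\in L_2(\Z)$ we have $\|SS^*f-f\|\to0$ as $R\to\infty$.

\noindent
\textbf{c)} If $f$ is $(p,C')$-Sobolev on $\Z$, there is $\theta\in H$ with
$\|\theta\|\le c\,C'$ and $\|S\theta-f\|\le c\,C'R^{-p}$, where $c$ does not depend
on $f$ or $C'$.
\end{lemma}

\noindent
\textbf{Proof.} For $0<s\le2$ the measure of the cap $\{v:1-v^Tx\le s\}$ lies between
two constant multiples of $s^{d/2}$. Both activation functions satisfy
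$\sigma\ge1/2$ on $[1/2,1]$ and $0\le\sigma(s)\le\min\{1,e^s\}$ for $s\le1$. Hence
$cR^{-d}\le\kappa_R\le1$ and
\begin{equation}
\label{moment}
\int_{\Sd}\psi(x,v)\,(1-v^Tx)\,dv\le cR^{-2}.
\end{equation}
The function $\psi$ is symmetric and nonnegative, is bounded by $N$, and has integral
one in each argument. So $\|\varphi_z\|^2\le N$, and the integral operator $\Psi$ on
$L_2(\Sd)$ with kernel $\psi$ has norm at most one. For each action, $S$ is $\Psi$
followed by restriction to $\X$. This proves a).

By the Funk--Hecke formula (cf.\ Chapter 1 in Dai and Xu (2013)), $\Psi$ multiplies
spherical harmonics of degree $l$ by $m_l=\int\psi(x,v)P_l(v^Tx)\,dv$. Here $P_l$ is
a polynomial of degree $l$ with $P_l(1)=1$ and $|P_l|\le1$ on $[-1,1]$. Markov's
inequality for polynomials gives $|P_l'|\le l^2$ on $[-1,1]$, so by (\ref{moment})
\[
0\le1-m_l\le\min\{2,\,c\,l^2/R^2\}.
\]
Thus $\Psi$ and $\Psi^2$ converge strongly to the identity. Since $SS^*f$ is the
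restriction of $\Psi^2$ applied to the extension of $f$ by zero, b) follows.

For c) extend $f$ as in Definition 1, and put $j=\lceil p/2\rceil$ and
$\theta=\sum_{i=0}^{j-1}(I-\Psi)^if$ for each action. Then $\|\theta\|\le cC'$ and
$f-\Psi\theta=(I-\Psi)^jf$. The claim follows from $(1-m_l)^j\le c\,(l/R)^p$.
\hfill$\Box$

\medskip
Let $D$ be multiplication by $\mu$ on $L_2(\Z)$, so that $F(D)$ is multiplication by
$F\circ\mu$. Define $P:L_2(\X)\to L_2(\Z)$ by $(Ph)(z)=\int h(y)\nu(y|z)\,dy$. By (A1)
we have $\int\nu(y|z)^2dy\le c_1$, and therefore
\begin{equation}
\label{Pbound}
\|Ph\|_\infty\le\sqrt{c_1}\,\|h\| .
\end{equation}
The threshold $R_0$ will be determined by
\[
\omega_R=\sup_F\|(SS^*-I)\,F(D)\,P\|,
\]
where the supremum is over all $F:[c_2,c_3]\to[-1,1]$ with Lipschitz constant at most one.

\begin{lemma}
\label{le2}
We have $\omega_R\to0$ as $R\to\infty$.
\end{lemma}

\noindent
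\textbf{Proof.} The operator $P$ is Hilbert--Schmidt, so each $F(D)P$ is compact. By
Lemma \ref{le1} the operators $SS^*-I$ have norm at most one and tend to zero
strongly, hence uniformly on compact sets. This gives $\|(SS^*-I)F(D)P\|\to0$ for
each fixed $F$. By the Arzel\`a--Ascoli theorem the functions $F$ have a finite
$\epsilon$-net in the supremum norm. Consequently
$\limsup_R\omega_R\le\epsilon\|P\|$ for every $\epsilon>0$.
\hfill$\Box$

\medskip
Next we introduce the infinite-width recursion. Let $\F_t$ be generated by
$U_1,\dots,U_K$ and the transitions with index less than $t$. We call
$\zeta_0,\dots,\zeta_{n-1}$ a \textit{perturbation} if $\zeta_t$ is
$\F_{t+1}$-measurable and $|\zeta_t|\le n^{-2}$. For a function $q$ on $\Z$ let
\[
\delta_t(q)=Y_t+\gamma\max_aq(X_t',a)-q(Z_t).
\]
Given a perturbation, set $\theta_0=0$ and
\begin{equation}
\label{kernel}
q_t=S\theta_t,\qquad \delta_t=\delta_t(q_t)+\zeta_t,\qquad
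\theta_{t+1}=\theta_t+\eta_t\,\delta_t\,\varphi_{Z_t}.
\end{equation}
Then $\theta_t$ is $\F_t$-measurable and bounded for each $t$, so all moments below
are finite. Put
\[
e_t=q_t-Q^*,\qquad h_t(y)=\gamma\Big(\max_aq_t(y,a)-\max_aQ^*(y,a)\Big),\qquad
g_t=Ph_t .
\]
We have $|h_t(y)|\le\gamma\max_a|e_t(y,a)|$, hence $\|h_t\|\le\|e_t\|$ and
$\|g_t\|\le c\|e_t\|$. By (\ref{bellman}),
\begin{equation}
\label{condmean}
\EXP\{\delta_t(q_s)\,|\,\F_t,Z_t\}=(g_s-e_s)(Z_t)\qquad(s\le t).
\end{equation}

The auxiliary tabular recursion has the same input $g_t$, but updates each point of
$\Z$ separately:
\begin{equation}
\label{tabular}
u_0=0,\qquad u_{t+1}=u_t+\eta_t\,D(g_t-u_t).
\end{equation}
For $-1\le s<t$ let
\[
\tau_{s,t}=\sum_{j=s+1}^{t-1}\eta_j\qquad\mbox{and}\qquad
\Pi_{s,t}(x)=\prod_{j=s+1}^{t-1}(1-\eta_jx).
\]
With this notation
\begin{equation}
\label{usum}
u_t=\sum_{s=0}^{t-1}\eta_s\,D\,\Pi_{s,t}(D)\,Ph_s .
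\end{equation}
The following lemma says that $u_t$ is stable in the supremum norm and is nearly
reproduced by $SS^*$.

\begin{lemma}
\label{le3}
Let $\eta_j\le\min\{1,1/c_3\}$ for all $j$, and put $\rho_t=(SS^*-I)u_t$. Then
\begin{eqnarray}
\label{le3a}
\|u_t\|_\infty&\le&c\sum_{s=0}^{t-1}\eta_s\,e^{-c_2(1-\gamma)\tau_{s,t}}\,\|e_s-u_s\|,\\
\label{le3b}
\|(SS^*-I)\,D\,\Pi_{s,t}(D)\,P\|&\le&c\,\omega_R\,e^{-c_2\tau_{s,t}/2},\\
\label{le3c}
\|\rho_t\|&\le&c\,\omega_R\sum_{s=0}^{t-1}\eta_s\,e^{-c_2\tau_{s,t}/2}\,\|e_s\| .
\end{eqnarray}
\end{lemma}

\noindent
\textbf{Proof.} We have
$|h_t(y)|\le\gamma\|u_t\|_\infty+\max_a|(e_t-u_t)(y,a)|$. Since $\nu(\cdot|z)$ is a
probability density, (\ref{Pbound}) gives
\[
\|g_t\|_\infty\le\gamma\|u_t\|_\infty+\sqrt{c_1}\,\|e_t-u_t\|.
\]
The value $u_{t+1}(z)$ is a convex combination of $u_t(z)$ and $g_t(z)$ with weight
$\eta_t\mu(z)$ on the latter. Therefore
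\[
\|u_{t+1}\|_\infty\le\big(1-\eta_tc_2(1-\gamma)\big)\|u_t\|_\infty
+\eta_tc_3\sqrt{c_1}\,\|e_t-u_t\|,
\]
and iteration yields (\ref{le3a}).

Let $\tau=\tau_{s,t}$. On $[c_2,c_3]$ we have $0\le\Pi_{s,t}\le e^{-c_2\tau}$ and
$|\Pi_{s,t}'|\le\tau e^{1-c_2\tau}$. So the supremum norm and the Lipschitz constant
of $x\mapsto x\Pi_{s,t}(x)$ are at most $ce^{-c_2\tau/2}$, which proves (\ref{le3b}).
Inequality (\ref{le3c}) follows from (\ref{usum}) and (\ref{le3b}).
\hfill$\Box$

\medskip
We come to the main step. For a sequence $\xi=(\xi_t)$ of random numbers or random
elements of $L_2(\Z)$ write
\[
\tn{\xi}=\Big(\frac1n\sum_{t=0}^{n-1}\EXP\|\xi_t\|^2\Big)^{1/2}.
\]

\begin{lemma}
\label{le4}
Assume (A1)--(A3). There are $R_0\ge1$ and $c_4\in(0,1]$ such that for $R\ge R_0$,
$\eta_t=\eta\in[1/n,c_4R^{-d}]$, every perturbation and every $\theta\in H$,
\[
\tn{e}^2\le c\Big(\|S\theta-Q^*\|^2+\frac{\|\theta\|^2}{\eta n}+\eta R^d\Big)
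\qquad\mbox{and}\qquad\tn{\delta}^2\le c .
\]
\end{lemma}

\noindent
\textbf{Proof.} We take $c_4\le1/c_3$, so that Lemma \ref{le3} applies. Let
$\vartheta\in(0,1]$, to be fixed in the last step, and let $\ell$ be as in (A3).
Until then $c$ does not depend on $\vartheta$ or $\ell$, while $c(\ell)$ may.

We compare $\theta_t$ with the moving vector $\theta+S^*u_t$. Put
\[
\Delta_t=\theta_t-\theta-S^*u_t,\qquad f_t=S\Delta_t,\qquad e^*=S\theta-Q^*,\qquad
B=\tn{f}^2+\|e^*\|^2 .
\]
Applying $S$ to the definition of $\Delta_t$ gives
\begin{equation}
\label{split}
e_t-u_t=f_t+\rho_t+e^* .
\end{equation}

In the \textit{first step} we show that for $R$ sufficiently large
\begin{equation}
\label{step1}
\tn{e}^2+\tn{u}^2\le cB\qquad\mbox{and}\qquad\tn{\rho}^2\le c\,\omega_R^2B .
\end{equation}
For a constant step size, the right-hand sides of (\ref{le3a}) and (\ref{le3c}) are
convolutions in time with sequences whose sums are at most $c$ and $c\omega_R$,
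respectively. Minkowski's inequality yields $\tn{u}\le c\tn{e-u}$ and
$\tn{\rho}\le c\omega_R\tn{e}$. By (\ref{split}),
\[
\tn{e}+\tn{u}\le c\tn{e-u}\le c\sqrt B+c\,\omega_R\tn{e}.
\]
By Lemma \ref{le2} the last term can be absorbed for large $R$, and (\ref{step1})
follows.

In the \textit{second step} we bound the increments. Assume $\eta N\ell\le1/4$, and
write $t'=\max\{t-\ell,0\}$ and $\delta_t^\circ=\delta_t(q_{t'})$. For $t<\ell$ we
have $|\delta_t^\circ|=|Y_t|\le1$. For $t\ge\ell$ the conditional densities of $Z_t$
and $X_t'$ given $\F_{t'}$ are bounded by $c_3+1$ and $c_1$, so that
$\EXP|\delta_t^\circ|^2\le c(1+\EXP\|e_{t'}\|^2)$. Since
$\|q_{s+1}-q_s\|_\infty\le\eta N|\delta_s|$, we obtain
\[
\tn{\delta}\le\tn{\delta^\circ}+n^{-2}+2\eta N\ell\,\tn{\delta},
\]
and hence
\begin{equation}
\label{deltabound}
\tn{\delta}^2\le c\,(1+\tn{e}^2).
\end{equation}
By (\ref{kernel}) and (\ref{tabular}),
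\begin{equation}
\label{increment}
\Delta_{t+1}-\Delta_t=\eta\big(\delta_t\varphi_{Z_t}-S^*D(g_t-u_t)\big).
\end{equation}
Put $m_t=|\delta_t|+c_3\|g_t-u_t\|$. Both $\|\Delta_{t+1}-\Delta_t\|$ and
$\|\theta_{t+1}-\theta_t\|$ are at most $\eta\sqrt Nm_t$, and $\tn{m}^2\le c(1+B)$ by
(\ref{step1}) and (\ref{deltabound}). It follows that the supremum norms of
$f_t-f_{t'}$, $e_t-e_{t'}$ and $g_t-g_{t'}$ are bounded by
\[
\varepsilon_t=\eta N\sum_{s=t'}^{t-1}m_s,\qquad\mbox{where}\quad
\tn{\varepsilon}\le c\,\ell\,\eta N\sqrt{1+B}.
\]

In the \textit{third step} we treat the dependence of the data. Let
\begin{eqnarray*}
I_t&=&\delta_t\,f_t(Z_t)-\langle f_t,D(g_t-e_t)\rangle,\\
I_t^\circ&=&\delta_t^\circ\,f_{t'}(Z_t)-\langle f_{t'},D(g_{t'}-e_{t'})\rangle .
\end{eqnarray*}
We claim that
\begin{equation}
\label{step3}
\frac1n\sum_{t=0}^{n-1}\EXP I_t\le c\,\vartheta B+c(\ell)\,\eta N(1+B).
\end{equation}
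For $t<\ell$ the functions $f_0$, $g_0$ and $e_0$ are deterministic and $Z_t$ has
density $\mu$, so (\ref{condmean}) gives $\EXP I_t^\circ=0$. For $t\ge\ell$,
(\ref{condmean}) and (A3) give
\[
|\EXP I_t^\circ|\le\vartheta\,\EXP\{\|f_{t'}\|\cdot\|g_{t'}-e_{t'}\|\}.
\]
By (\ref{step1}) the average of the $\EXP I_t^\circ$ is thus at most $c\vartheta B$.
Moreover,
\[
|I_t-I_t^\circ|\le|\delta_t|\,\varepsilon_t+(n^{-2}+2\varepsilon_t)\,|f_{t'}(Z_t)|
+c\,\varepsilon_t\,(\|e_t\|+\|f_{t'}\|).
\]
Here $\EXP|f_{t'}(Z_t)|^2\le(c_3+1)\EXP\|f_{t'}\|^2$, each value of $t'$ occurs at
most $\ell+1$ times, and $n^{-2}\le\eta N$. The Cauchy--Schwarz inequality and the
second step now imply (\ref{step3}).

In the \textit{fourth step} we use the decrease of $\|\Delta_t\|^2$. By
(\ref{increment}) and (\ref{split}),
\begin{eqnarray*}
\frac{\|\Delta_{t+1}\|^2-\|\Delta_t\|^2}{2\eta}
&\le&\delta_tf_t(Z_t)-\langle f_t,D(g_t-u_t)\rangle+\eta Nm_t^2\\
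&=&-\langle f_t,D(f_t+\rho_t+e^*)\rangle+I_t+\eta Nm_t^2\\
&\le&-\frac{c_2}2\|f_t\|^2+c_3\big(\|\rho_t\|^2+\|e^*\|^2\big)+I_t+\eta Nm_t^2 .
\end{eqnarray*}
The bootstrap term $g_t$ has cancelled in the second line. This is why no condition
such as (\ref{melo}) is needed. We take expectations, average over $t$, and use
$\Delta_0=-\theta$, (\ref{step1}) and (\ref{step3}). The result is
\[
B\le c\Big(\frac{\|\theta\|^2}{\eta n}+\|e^*\|^2\Big)+c(\ell)\,\eta N
+\big(c\,\omega_R^2+c\,\vartheta+c(\ell)\,\eta N\big)B .
\]
Choose $R_0$ and $\vartheta$ such that (\ref{step1}) holds and
$c\omega_R^2+c\vartheta\le1/4$ for all $R\ge R_0$. This fixes $\ell$. Then choose
$c_4$ so small that $\eta N\ell\le1/4$ and $c(\ell)\eta N\le1/4$. The last term can
now be absorbed, and (\ref{step1}) yields the first assertion. With $\theta=0$ it
gives $\tn{e}\le c$, so the second assertion follows from (\ref{deltabound}).
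\hfill$\Box$

\medskip
The last lemma of this subsection shows that the finite network, with all its
weights trained, follows (\ref{kernel}) for a suitable perturbation. The two
recursions are coupled through identical temporal differences, which keeps the
required width polynomial.

\begin{lemma}
\label{le5}
Let $R^d\le n$, $K\ge n^{13}$ and $\eta_t\le R^{-d}$ for all $t$. There is a
perturbation such that for $t=0,\dots,n$
\[
\EXP\|T_\beta Q_t-Q^*\|^2\le2\,\EXP\|e_t\|^2+\frac cn\big(1+\tn{\delta}^2\big).
\]
\end{lemma}

\noindent
\textbf{Proof.} The left-hand side is at most $4\beta^2|\A|$, so we may assume that
$n$ is large. Define the perturbation recursively by
\[
\zeta_t=T_{n^{-2}}\big(\hat\delta_t-\delta_t(q_t)\big).
\]
Let $\sigma_{k,t}(x)$ be the output of neuron $k$ after $t$ steps, and put
$G(x,y)=\EXP\{\sigma_{1,0}(x)\sigma_{1,0}(y)\}$. Let $E_n$ be the event that
$\max_{t<n}|\delta_t|\le n$ and
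\begin{equation}
\label{event}
\sup_{x,y\in\Sd}\Big|\frac1K\sum_{k=1}^K\sigma_{k,0}(x)\sigma_{k,0}(y)-G(x,y)\Big|
\le n^{-6}.
\end{equation}
The summands lie in $[0,1]$ and have Lipschitz constant $R^2\le n^2$ in each
argument. Hoeffding's inequality on a net of mesh $n^{-9}$ shows that (\ref{event})
fails with probability at most $cn^{18d}\exp(-Kn^{-12}/2)\le1/n$. Together with
Markov's inequality this gives $\PROB(E_n^c)\le(1+\tn{\delta}^2)/n$.

It remains to prove that on $E_n$
\begin{equation}
\label{close}
\|Q_t-q_t\|_\infty\le n^{-2}/2\qquad(t=0,\dots,n),
\end{equation}
because truncation does not increase the distance to $Q^*$. We use induction on $t$.
Suppose that (\ref{close}) holds at all times $s<t$. Then
$|\hat\delta_s-\delta_s(q_s)|\le n^{-2}$, and hence $\hat\delta_s=\delta_s$, for
$s<t$. As $\eta_sN^2\le cR^d\le cn$, we get
\[
\Gamma:=\sum_{s<t}\lambda_s|\delta_s|\le c\,n^3/K .
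\]
As long as all activations are bounded by $2$, the outer weights are bounded by
$2\Gamma$. Since $|\sigma'|\le1$, step $s$ then changes each $v_k^Tx+b_k$, $x\in\Sd$,
by at most $4\Gamma\lambda_s|\delta_s|$. The total change is at most
$4\Gamma^2\le1$, so the activations do stay bounded by $2$, and
$|\sigma_{k,s}-\sigma_{k,0}|\le4\Gamma^2$ for all $s\le t$. Now
\begin{eqnarray*}
Q_t(x,a)&=&\sum_{s<t}\lambda_s\delta_s\,1_{\{A_s=a\}}
\sum_{k=1}^K\sigma_{k,s}(X_s)\,\sigma_{k,t}(x),\\
q_t(x,a)&=&\sum_{s<t}\lambda_s\delta_s\,1_{\{A_s=a\}}\,K\,G(X_s,x).
\end{eqnarray*}
By (\ref{event}) these differ by at most $K\Gamma\,(12\Gamma^2+n^{-6})\le cn^{-3}$,
which proves (\ref{close}) for large $n$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{th1}}

Take $R_0$ and $c_4$ from Lemma \ref{le4}. The condition $1/n\le\eta\le c_4R^{-d}$
implies $R^d\le n$ and $\eta\le R^{-d}$, so Lemma \ref{le5} applies. Averaging its
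conclusion over $t$ gives
\[
\frac1n\sum_{t=0}^{n-1}\EXP\|T_\beta Q_t-Q^*\|^2
\le2\tn{e}^2+\frac cn\big(1+\tn{\delta}^2\big).
\]
The assertion follows from Lemma \ref{le4} and $1/n\le\eta R^d$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}

For $\eta=(nR_n^d)^{-1/2}$ we have $\eta R_n^d=1/(\eta n)=(R_n^d/n)^{1/2}\to0$. Hence
Theorem \ref{th1} applies for large $n$, and by convexity
\[
\EXP\|\bar Q_n-Q^*\|^2\le c_5\Big(\|S\theta-Q^*\|^2+
(1+\|\theta\|^2)\sqrt{R_n^d/n}\Big)\qquad(\theta\in H).
\]
For a) take $\theta=S^*Q^*$ and use Lemma \ref{le1} a) and b). For b) take $\theta$
from Lemma \ref{le1} c). Then both $R_n^{-2p}$ and $(R_n^d/n)^{1/2}$ equal
$n^{-2p/(4p+d)}$. The error is bounded, so finitely many values of $n$ affect only
the constant.
\hfill$\Box$

\subsection{Auxiliary results for the proof of Theorem \ref{th3}}

From now on the assumptions of Theorem \ref{th3} hold, $\epsilon\in(0,1/4)$ is fixed,
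$n$ is large, and $c$ may depend on $\epsilon$. The next lemma uses derivative bounds
and local Taylor polynomials, as does the entropy bound in Lemma 4 of Kohler and
Krzy\.zak (2022). Here the conclusion is a bound on single values of the network.

\begin{lemma}
\label{le6}
For all $\theta\in H$ and $z\in\Z$,
\[
|(S\theta)(z)|^2\le c\,n^\epsilon R^d\,\|S\theta\|^2+c\,n^{-2}\|\theta\|^2 .
\]
\end{lemma}

\noindent
\textbf{Proof.} Let $z=(x,a)$ and $\varrho=n^{-\epsilon/d}/R$. Let $\mathcal B$ be the
ball of radius $\varrho$ around the origin in the $d$-dimensional space $x^\perp$. On
$\mathcal B$ define
\[
\chi(y)=y+\sqrt{1-|y|^2}\cdot x\qquad\mbox{and}\qquad
f(y)=\int_{\Sd}\theta(v,a)\,\psi(\chi(y),v)\,dv .
\]
We have $\psi(\chi(y),v)=N\cdot F(R(\chi(y)-v))$ with $F(V)=\sigma(1-|V|^2/2)$. Every
derivative of the logistic squasher at $s$ is bounded by a constant times $e^s$, so
every partial derivative of $F$ is bounded on $\R^{d+1}$. Put
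$k=\lceil2d/\epsilon\rceil$. By the chain rule, the derivatives of $f$ of order $k$
are bounded by $cNR^k\|\theta\|$. Since $N\le cn$, the Taylor polynomial $f_0$ of $f$
at the origin of degree less than $k$ satisfies
\[
\sup_{\mathcal B}|f-f_0|\le cN(R\varrho)^k\|\theta\|\le c\|\theta\|/n .
\]
By (\ref{thick}) the set $E=\{y\in\mathcal B:\chi(y)\in\X\}$ has volume at least
$c\varrho^d$. The inequality of Brudnyi and Ganzburg (1973) states that every
polynomial $f_0$ of degree at most $k$ satisfies
\[
\sup_{\mathcal B}|f_0|\le
\Big(\frac{4d\cdot\mathrm{vol}(\mathcal B)}{\mathrm{vol}(E')}\Big)^k\sup_{E'}|f_0|
\]
for every $E'\subseteq\mathcal B$ of positive volume. Let $E'$ be the part of $E$ on
which $f_0^2$ is at most twice its mean over $E$. It has at least half the volume of
$E$. Therefore
\[
f(0)^2=f_0(0)^2\le c\varrho^{-d}\int_Ef_0^2
\le c\varrho^{-d}\int_Ef^2+c\,n^{-2}\|\theta\|^2 .
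\]
The claim follows from $\int_Ef^2\le c\|S\theta\|^2$ and $\varrho^{-d}=n^\epsilon R^d$.
\hfill$\Box$

\medskip
Define $L=SS^*D$ on $L_2(\Z)$ and $\Lambda=S^*DS$ on $H$. The final lemma describes
how fast the recursion forgets its initial value, its past inputs and the noise.

\begin{lemma}
\label{le7}
Let $-1\le s<t\le n$, $\Pi=\Pi_{s,t}$ and $\tau=\tau_{s,t}$. Then
\begin{eqnarray}
\label{le7a}
\|\Pi(L)Q^*\|&\le&c\,(1+\tau)^{-1/2},\\
\label{le7b}
\|(L\Pi(L)-D\Pi(D))P\|&\le&c\min\big\{\omega_R,\,(1+\tau)^{-3/2}\big\},\\
\label{le7c}
\sup_{z\in\Z}\|\Pi(L)S\varphi_z\|^2&\le&
c\,R^d\min\big\{(1+\tau)^{-1},\,n^\epsilon(1+\tau)^{-2}\big\}.
\end{eqnarray}
\end{lemma}

\noindent
\textbf{Proof.} The operator $\Lambda$ is self-adjoint with spectrum in $[0,c_3]$.
The same is true of $L$ for the equivalent scalar product
$\langle\cdot,D\,\cdot\rangle$. We have $LS=S\Lambda$ and
$\|S\theta\|\le c\|\Lambda^{1/2}\theta\|$. Since $0\le\Pi(x)\le e^{-\tau x}$ on
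$[0,c_3]$,
\begin{equation}
\label{spectral}
\sup_{0\le x\le c_3}x^i\,\Pi(x)\le c\,(1+\tau)^{-i}\qquad(0\le i\le2).
\end{equation}
Note also that $\tau\le n\eta_0\le R^{2p}\le n$.

Let $f$ be $(p,C')$-Sobolev, and write $f=S\theta+(f-S\theta)$ with $\theta$ from
Lemma \ref{le1} c). For $i\in\{0,1\}$ we have
$L^i\Pi(L)S\theta=S\Lambda^i\Pi(\Lambda)\theta$, so (\ref{spectral}) gives
\[
\|L^i\Pi(L)f\|\le c\,C'\big((1+\tau)^{-i-1/2}+(1+\tau)^{-i}R^{-p}\big)
\le c\,C'(1+\tau)^{-i-1/2}.
\]
By Minkowski's inequality $Ph$ is $(p,C\|h\|)$-Sobolev. By (\ref{bellman}), $Q^*$ is
therefore $(p,\beta C)$-Sobolev. The case $i=0$ gives (\ref{le7a}). The case $i=1$,
together with $\|D\Pi(D)\|\le c_3e^{-c_2\tau}$, gives the second bound in (\ref{le7b}).

For the first bound in (\ref{le7b}) we use the telescoping identity
\[
L\Pi(L)-D\Pi(D)=(L-D)\,\Pi(D)-\sum_{j=s+1}^{t-1}\eta_j\,L\,\Pi_{j,t}(L)\,(L-D)\,\Pi_{s,j}(D).
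\]
We have $L-D=(SS^*-I)D$ and $\|L\Pi_{j,t}(L)\|\le c$. After composition with $P$,
(\ref{le3b}) bounds the right-hand side by
$c\omega_R(1+\sum_j\eta_je^{-c_2\tau_{s,j}/2})\le c\omega_R$.

Finally, $\|\Pi(L)S\varphi_z\|\le c\|\Lambda^{1/2}\Pi(\Lambda)\varphi_z\|$. The first
bound in (\ref{le7c}) follows from (\ref{spectral}) and $\|\varphi_z\|^2\le cR^d$. For
the second, let $\|\theta\|=1$ and put $\theta'=\Lambda^{1/2}\Pi(\Lambda)\theta$. Then
$\|\theta'\|\le c$ and $\|S\theta'\|\le c/(1+\tau)$. Lemma \ref{le6} and $\tau\le n$ yield
\[
\langle\theta,\Lambda^{1/2}\Pi(\Lambda)\varphi_z\rangle^2=|(S\theta')(z)|^2
\le c\,n^\epsilon R^d(1+\tau)^{-2}.
\]
Taking the supremum over $\theta$ completes the proof.
\hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}

We study (\ref{kernel}) with the perturbation of Lemma \ref{le5}. For large $n$ the
step sizes decrease, and $\eta_j-\eta_{j+1}\le\eta_j\cdot(\log n)/n$. Summing over $j$
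and using $\eta_t\ge(\log n)^2/n$, we get
\begin{equation}
\label{steps}
\frac{\eta_s}{\eta_t}\le1+\frac{1+\tau_{s,t}}{\log n}\qquad(0\le s<t\le n).
\end{equation}
Put $\alpha=1/2-\epsilon$ and
\[
W_t=\min\{1,\,n^\epsilon\eta_t/\eta_0\}^\alpha,\qquad
M=\max_{0\le t\le n}\frac{(\EXP\|e_t\|^2)^{1/2}}{W_t}.
\]
Our aim is to prove $M\le c$. The weights satisfy
\begin{equation}
\label{weights}
n^{-1/2}\le(\eta_t/\eta_0)^{1/2}\le W_t\le1\qquad\mbox{and}\qquad
W_s\le(2+\tau_{s,t})^\alpha\, W_t\quad(s<t).
\end{equation}
The intervals $[\tau_{s,t},\tau_{s,t}+\eta_s]$, $0\le s<t$, tile $[0,\tau_{-1,t}]$. If a
positive function $J$ changes by at most a constant factor on intervals of length
one, we therefore have
\begin{equation}
\label{riemann}
\sum_{s<t}\eta_s\,J(\tau_{s,t})\le c\int_0^nJ(\tau)\,d\tau .
\end{equation}

The transitions are independent, so by (\ref{condmean})
\[
\xi_t=\delta_t(q_t)\,S\varphi_{Z_t}-L(g_t-e_t)
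\]
is a martingale difference in $L_2(\Z)$. By (A1) and (A2),
\begin{equation}
\label{tdvar}
\EXP|\delta_t(q_t)|^2\le c\,(1+\EXP\|e_t\|^2)\le c\,(1+M^2).
\end{equation}
Applying $S$ to (\ref{kernel}) gives $e_0=-Q^*$ and
\[
e_{t+1}=(I-\eta_tL)\,e_t+\eta_tLPh_t+\eta_t\xi_t+\eta_t\zeta_tS\varphi_{Z_t}.
\]
We solve this recursion and subtract (\ref{usum}):
\begin{eqnarray*}
e_t-u_t&=&-\Pi_{-1,t}(L)Q^*+\sum_{s<t}\eta_s\big(L\Pi_{s,t}(L)-D\Pi_{s,t}(D)\big)Ph_s\\
&&+\sum_{s<t}\eta_s\Pi_{s,t}(L)\,\xi_s+\sum_{s<t}\eta_s\zeta_s\,\Pi_{s,t}(L)\,S\varphi_{Z_s}
\ =:\ \sum_{j=1}^4V_{j,t}.
\end{eqnarray*}

In the \textit{first step} we bound $V_{1,t}$ and $V_{4,t}$. By (\ref{steps}) we have
$\eta_0/\eta_t\le2+\tau_{-1,t}$. Hence (\ref{le7a}) and (\ref{weights}) give
$\|V_{1,t}\|\le cW_t$. By (\ref{le7c}),
\[
\|V_{4,t}\|\le c\,n\cdot\eta_0\cdot n^{-2}\cdot R^{d/2}\le c/n\le cW_t .
\]

In the \textit{second step} we bound the feedback term $V_{2,t}$. Minkowski's
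inequality, $\|h_s\|\le\|e_s\|$, (\ref{le7b}), (\ref{weights}) and (\ref{riemann}) imply
\[
(\EXP\|V_{2,t}\|^2)^{1/2}\le c\,a_n\,M\,W_t,\qquad
a_n=\int_0^\infty\min\big\{\omega_R,(1+\tau)^{-3/2}\big\}(2+\tau)^\alpha\,d\tau .
\]
Since $\alpha<1/2$, Lemma \ref{le2} and dominated convergence show that $a_n\to0$.

In the \textit{third step} we bound the noise term $V_{3,t}$. Its summands are
orthogonal, and conditional centring does not increase second moments. By
(\ref{le7c}) and (\ref{tdvar}),
\[
\EXP\|V_{3,t}\|^2\le c\,(1+M^2)\,R^d\sum_{s<t}\eta_s^2
\min\Big\{\frac1{1+\tau_{s,t}},\,\frac{n^\epsilon}{(1+\tau_{s,t})^2}\Big\}.
\]
With the first term in the minimum, $\eta_s\le\eta_0$ and (\ref{riemann}) bound the sum
by $c\eta_0\log n$. With the second term, (\ref{steps}) and (\ref{riemann}) bound it by
\[
c\,n^\epsilon\eta_t\int_0^n\Big(\frac1{(1+\tau)^2}+\frac1{(1+\tau)\log n}\Big)d\tau
\le c\,n^\epsilon\eta_t .
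\]
Because $R^d\eta_0=(\log n)^{-2}$, we conclude that
\[
\EXP\|V_{3,t}\|^2\le\frac{c\,(1+M^2)}{\log n}\min\{1,\,n^\epsilon\eta_t/\eta_0\}
\le\frac{c\,(1+M^2)}{\log n}\,W_t^2 .
\]

In the \textit{fourth step} we combine these bounds. With
$a_n'=a_n+(\log n)^{-1/2}$ they give
\[
(\EXP\|e_t-u_t\|^2)^{1/2}\le c\,(1+a_n'M)\,W_t\qquad(t=0,\dots,n).
\]
We insert this into (\ref{le3a}) and use (\ref{weights}) and (\ref{riemann}). The
function $e^{-c_2(1-\gamma)\tau}(2+\tau)^\alpha$ is integrable on $[0,\infty)$, so the
same bound holds for $(\EXP\|u_t\|_\infty^2)^{1/2}$. Thus $M\le c(1+a_n'M)$. Since $M$
is finite and $a_n'\to0$, we have $M\le c$ for large $n$.

Now (\ref{tdvar}) gives $\tn{\delta}\le c$, and Lemma \ref{le5} yields
\[
\EXP\|T_\beta Q_n-Q^*\|^2\le c\,W_n^2+\frac cn
\le c\,\big(n^\epsilon R^{-2p}(\log n)^4\big)^{1-2\epsilon}+\frac cn
\le c\,n^{-\frac{2p}{2p+d}+4\epsilon}.
\]
The remaining finitely many $n$ are covered by enlarging the constant. As $\epsilon$
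was arbitrarily small, the theorem is proved.
\hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{AKA} Achiam, J., Knight, E., and Abbeel, P. (2019). Towards characterizing
divergence in deep Q-learning. arXiv:1903.08894.

\bibitem{An} Anselone, P. M. (1971). \textit{Collectively Compact Operator
Approximation Theory and Applications to Integral Equations}. Prentice-Hall.

\bibitem{Ba} Baird, L. (1995). Residual algorithms: reinforcement learning with
function approximation. \textit{Proc.\ ICML}.

\bibitem{BRS} Bhandari, J., Russo, D., and Singal, R. (2018). A finite time analysis
of temporal difference learning with linear function approximation.
\textit{Proc.\ COLT}.

\bibitem{BG} Brudnyi, Yu. A., and Ganzburg, M. I. (1973). On an extremal problem for
polynomials in $n$ variables. \textit{Math.\ USSR Izvestija} \textbf{7}, 345--356.

\bibitem{Cai} Cai, Q., Yang, Z., Lee, J. D., and Wang, Z. (2019). Neural
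temporal-difference and Q-learning provably converge to global optima.
arXiv:1905.10027.

\bibitem{Che} Che, F., et al.\ (2024). Target networks and over-parameterization
stabilize off-policy bootstrapping with function approximation. \textit{Proc.\ ICML}.

\bibitem{CCM} Chen, Z., Clarke, J.-P., and Maguluri, S. T. (2023). Target network and
truncation overcome the deadly triad in Q-learning. \textit{SIAM J.\ Math.\ Data
Sci.} \textbf{5}.

\bibitem{Chen} Chen, Z., Zhang, S., Doan, T. T., Clarke, J.-P., and Maguluri, S. T.
(2022). Finite-sample analysis of nonlinear stochastic approximation with
applications in reinforcement learning. \textit{Automatica} \textbf{146}.

\bibitem{DX} Dai, F., and Xu, Y. (2013). \textit{Approximation Theory and Harmonic
Analysis on Spheres and Balls}. Springer.

\bibitem{DK} Drews, S., and Kohler, M. (2023). Analysis of the expected $L_2$ error
of an over-parametrized deep neural network estimate learned by gradient descent
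without regularization. Preprint.

\bibitem{Fan} Fan, J., Wang, Z., Xie, Y., and Yang, Z. (2020). A theoretical analysis
of deep Q-learning. \textit{Proc.\ L4DC}.

\bibitem{Gal} Gallici, M., et al.\ (2025). Simplifying deep temporal difference
learning. \textit{Proc.\ ICLR}.

\bibitem{Ge} Ge, R., Kakade, S. M., Kidambi, R., and Netrapalli, P. (2019). The step
decay schedule: a near optimal, geometrically decaying learning rate procedure for
least squares. \textit{Proc.\ NeurIPS}.

\bibitem{Ghi} Ghiassian, S., Yu, H., Rafiee, B., and Sutton, R. S. (2018). Two
geometric input transformation methods for fast online reinforcement learning with
neural nets. arXiv:1805.07476.

\bibitem{Go} Gordon, G. J. (1995). Stable function approximation in dynamic
programming. \textit{Proc.\ ICML}.

\bibitem{Ko} Kohler, M. (2025). On the rate of convergence of an over-parametrized
deep neural network regression estimate learned by gradient descent.
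arXiv:2504.03405.

\bibitem{KK} Kohler, M., and Krzy\.zak, A. (2022). Analysis of the rate of
convergence of an over-parametrized deep neural network estimate learned by gradient
descent. arXiv preprint, October 2022.

\bibitem{KKM} Kohler, M., Krzy\.zak, A., and Molinero R\"omer, V. (2026). Estimation
of a regression function from dependent data by over-parametrized deep neural
networks learned by gradient descent. arXiv:2608.25718.

\bibitem{LXZ} Liu, X., Xie, Z., and Zhang, S. (2025). Linear Q-learning does not
diverge in $L^2$: convergence rates to a bounded set. \textit{Proc.\ ICML}.

\bibitem{MMR} Melo, F. S., Meyn, S. P., and Ribeiro, M. I. (2008). An analysis of
reinforcement learning with function approximation. \textit{Proc.\ ICML}.

\bibitem{Me} Meyn, S. (2024). The projected Bellman equation in reinforcement
learning. \textit{IEEE Trans.\ Automat.\ Control} \textbf{69}.

\bibitem{Mn} Mnih, V., et al.\ (2015). Human-level control through deep reinforcement
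learning. \textit{Nature} \textbf{518}, 529--533.

\bibitem{SX} Shah, D., and Xie, Q. (2018). Q-learning with nearest neighbors.
\textit{Proc.\ NeurIPS}.

\bibitem{SiSp} Sirignano, J., and Spiliopoulos, K. (2022). Asymptotics of
reinforcement learning with neural networks. \textit{Stochastic Systems} \textbf{12}.

\bibitem{St} Stone, C. J. (1982). Optimal global rates of convergence for
nonparametric regression. \textit{Ann.\ Statist.} \textbf{10}, 1040--1053.

\bibitem{SB} Sutton, R. S., and Barto, A. G. (2018). \textit{Reinforcement Learning:
An Introduction}, 2nd ed. MIT Press.

\bibitem{SzSm} Szepesv\'ari, C., and Smart, W. D. (2004). Interpolation-based
Q-learning. \textit{Proc.\ ICML}.

\bibitem{Ts} Tsitsiklis, J. N. (1994). Asynchronous stochastic approximation and
Q-learning. \textit{Machine Learning} \textbf{16}, 185--202.

\bibitem{TV} Tsitsiklis, J. N., and Van Roy, B. (1997). An analysis of
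temporal-difference learning with function approximation. \textit{IEEE Trans.\
Automat.\ Control} \textbf{42}, 674--690.

\bibitem{WD} Watkins, C. J. C. H., and Dayan, P. (1992). Q-learning. \textit{Machine
Learning} \textbf{8}, 279--292.

\bibitem{XG} Xu, P., and Gu, Q. (2020). A finite-time analysis of Q-learning with
neural network function approximation. \textit{Proc.\ ICML}.

\bibitem{ZYW} Zhang, S., Yao, H., and Whiteson, S. (2021). Breaking the deadly triad
with a target network. \textit{Proc.\ ICML}.

\end{thebibliography}

\end{document}
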